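\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, enumerate}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{\overline{conv}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\def \R {\mathbb{R}}
\def \PP {\mathbb{P}}
\def \one {\mathbf{1}}
\def \e {\varepsilon}
\def \EE {\mathcal{E}}
\def \II {\mathcal{I}}
\def \xhat {\widehat{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[]{Optimal recovery from non-linear observations with an unknown non-Gaussian design}
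\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A signal from a set of effective dimension $d$ is observed through an unknown non-linearity applied to $m$ random linear measurements. If the measurement vectors are Gaussian, the generalized Lasso has error of order $\sqrt{d/m}$. For other distributions it is in general inconsistent. We show that when the mean response is monotone, the Gaussian assumption can be dropped with no loss in the rate. An efficient estimator, which knows neither the non-linearity nor the distribution of the measurement vectors, has error $O(\sigma\sqrt{d/m}+d/m)$. Here $\sigma$ measures only the actual noise, the non-linearity may be discontinuous, and both terms are optimal. The result covers well-conditioned log-concave designs (with bounded responses if the design is not sub-Gaussian) and Gaussian perturbations of arbitrary sub-Gaussian designs. It also covers matrices with independent sub-Gaussian entries, up to an unavoidable term $\|x\|_\infty$. All of these follow from one theorem, which assumes only moment bounds and identifiability. The best rate we know for earlier efficient methods of comparable generality is $m^{-1/3}$, for sparse signals and Lipschitz non-linearities.
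\end{abstract}

\maketitle

\section{Introduction}

Suppose that a vector $x$ lies in a known set $K\subset\R^n$ and that we observe $y=Ax+z$, where $A$ is a random $m\times n$ matrix and $z$ is noise. The $K$-Lasso,
\[
\text{minimize } \|Ax'-y\|_2 \quad\text{subject to}\quad x'\in K,
\]
has error of order $\sqrt{d/m}$, where the effective dimension $d$ is a squared Gaussian mean width associated with $K$. The distribution of $A$ hardly matters here: any independent isotropic sub-Gaussian rows will do.

Plan and Vershynin \cite{PV} proved that the same rate holds, up to a rescaling of $x$, when each coordinate of $Ax$ passes through an unknown non-linearity, provided that $A$ is Gaussian. Now the distribution matters a great deal. Let the rows $a$ be uniform in $[-1,1]^2$, let $x$ be proportional to $(2,1)$, and let $y=\sign\ip{a}{x}$. Then $\E ya=(11,4)/24$, so least squares converges to the wrong direction. The first problem raised at the end of \cite{PV} is to find out how far the theory extends towards general design matrices. In view of the example, we put it as follows.
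\begin{quote}
\textit{Can an efficient estimator attain the Gaussian error rate when both the non-linearity and the distribution of the measurements are unknown?}
\end{quote}

We show that it can, for non-linearities that are monotone on average. The estimator compares observations whose measurement vectors look alike to the current estimate of $x$. This comparison removes the bias caused by the design. It also cancels most of the non-linearity, which the Lasso has to treat as noise.

\subsection{Model}\label{sec: model}

Let $n\ge2$ and $x\in K\cap S^{n-1}$. We observe $m$ independent copies $(a_i,y_i)$ of the pair $(a,y)$, where $a$ is a random vector in $\R^n$ and
\[
y=f(X),\qquad X:=\ip{a}{x}.
\]
As in \cite{PV}, $f$ is an unknown random function independent of $a$. Put $F(s):=\E f(s)$ and $V(s):=\Var f(s)$. We call $F$ the \emph{link} and the law of $a$ the \emph{design}. Throughout the paper we assume that
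\begin{equation}\label{eq: link}
0\le F(s')-F(s)\le (s'-s)+2\qquad\text{for all } s\le s'.
\end{equation}
The lower bound is monotonicity. The upper bound fixes the scale of $y$ and allows jumps.

\subsection{Examples}

Condition \eqref{eq: link} holds for linear, rectified and saturated observations, for uniform quantizers of step at most $2$, and for every non-decreasing link with values in $[-1,1]$. The last class includes 1-bit quantization and the logistic and probit models.

A random vector is \emph{$L_0$-sub-Gaussian} if $\E\exp(\ip{a}{w}^2/L_0^2)\le2$ for all unit $w$. Fix $L_0\ge1$. We will treat the following designs.
\begin{enumerate}[(D1)]
\item \emph{Log-concave.} The vector $a$ is centered and log-concave, and its covariance matrix has spectrum in $[1/L_0,L_0]$.
\item \emph{Smoothed.} The vector $a$ is the sum of an arbitrary centered $L_0$-sub-Gaussian vector and an independent $N(0,L_0^{-2}I)$ vector. Centered mixtures of Gaussians with bounded means and well-conditioned covariances are of this form.
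\item \emph{Independent entries.} The coordinates of $a$ are independent, centered and $L_0$-sub-Gaussian, with unit variance. They may be discrete.
\end{enumerate}
We use a tail exponent $\alpha\in\{1,2\}$. Take $\alpha=2$ for (D2), for (D3), and for those designs in (D1) that are $L_0$-sub-Gaussian. For the rest of (D1) take $\alpha=1$. \emph{Whenever $\alpha=1$, we assume that $|f|\le1$.}

\subsection{The estimator}\label{sec: estimator}

The estimator has two constant parameters, $L\ge2$ and $\eta\in(0,1)$. Put $\rho:=1/(6L^3)$. We write $B_2$ for the unit Euclidean ball and $P_Q$ for the projection onto a closed convex set $Q$.

\smallskip
\emph{One step.} The input is a unit vector $u$, a radius $\theta\in(0,1)$, and a batch of $N$ fresh observations. Divide $\R$ into \emph{bins} $[jh,(j+1)h)$, $j\in\mathbb{Z}$, of length $h:=\eta\theta$. Place observation $i$ in the bin that contains $\ip{a_i}{u}$. In each bin, pair the first observation with the second, the third with the fourth, and so on, in the order of their indices. Form
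\begin{equation}\label{eq: g}
g:=\frac1N\sum_{\text{bins }B}\pi_B\sum_{\text{pairs }(i,j)\text{ in }B}(y_i-y_j)(a_i-a_j).
\end{equation}
The weights $\pi_B$ equal $1$, except in Theorem~\ref{thm: link}. The output is $u^+:=z/\|z\|_2$, where
\begin{equation}\label{eq: step}
\bar u:=\sqrt{1-\theta^2}\,u,\qquad Q:=\conv\big(K\cap(\bar u+\theta B_2)\big),\qquad z:=P_Q(\bar u+\eta g).
\end{equation}

\emph{A run with target accuracy $t\in(0,1]$.} Let $\theta_0=1$, $\theta_1^2=1-\rho^2$, and $\theta_{k+1}^2=(1-\eta^2)\theta_k^2$ for $k\ge1$. Perform one step for each $k$ with $\theta_k>t/2$. To do so, split the sample into batches of sizes $N_k$ proportional to $\theta_k^{-1/2}$, rounded down to even integers. Step $0$ uses a single bin, $\bar u=0$, $\theta=1$, and the step size $1/(16L^5)$ in place of $\eta$. Step $k\ge1$ uses the radius $\theta_k$ and the output of the previous step. A step that is undefined returns an arbitrary unit vector.

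\smallskip
\emph{Selection.} For $0\le j\le\lceil\log_2m\rceil$, let $\xhat_j$ be the result of the run with target $2^{-j}$. The \emph{pairing estimator} is $\xhat:=\xhat_j$, where $j$ is the largest index such that $\|\xhat_i-\xhat_{i-1}\|_2\le3\cdot2^{-i}$ for all $1\le i\le j$.

\subsection{Main results}

Let $w(T)=\E\sup_{v\in T}\ip{G}{v}$, where $G\sim N(0,I)$, and let $\gamma_1,\gamma_2$ be Talagrand's functionals for the Euclidean metric \cite{Talagrand}.

\begin{definition}[Effective dimension]
Let $0\in T\subset B_2$. If $\alpha=2$, put $d(T):=1+w(T)^2$. If $\alpha=1$, let $d(T)$ be the infimum of $1+\gamma_2(S)^2+\gamma_1(S)$ over the sets $S\ni0$ with $T\subset\conv S$. The effective dimension of $K$ at scale $t>0$ is
\[
d_t(K):=\sup_{\theta\ge t}\,d\big(\theta^{-1}(K-x)\cap B_2\big).
\]
\end{definition}

For convex $K$ and $\alpha=2$ the supremum is attained at $\theta=t$, and $d_t(K)-1$ is the squared local mean width used in \cite[Theorem 1.9]{PV}. For both values of $\alpha$ and all $t$, the entropy integral gives $d_t(K)\lesssim s\log(en/s)$ for the set of $s$-sparse vectors, and $d_t(K)\lesssim r(n_1+n_2)$ for the set of $n_1\times n_2$ matrices of rank at most $r$.

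Below, ``with high probability'' means with probability at least $0.99$.

\begin{theorem}[Estimation with an unknown design]\label{thm: main}
Suppose that the design satisfies (D1), (D2) or (D3), that $\Cov(y,X)\ge\mu>0$, and that $V(s)\le\sigma^2$ for all $s$. Then for each $t>0$, with high probability, the pairing estimator satisfies
\begin{equation}\label{eq: main}
\|\xhat-x\|_2\lesssim\sigma\sqrt{\frac{d_t(K)}{m}}+\frac{d_t(K)}{m}+t+\delta,
\end{equation}
where $\delta=0$ under (D1) and (D2), and $\delta=\|x\|_\infty$ under (D3). The parameters $L,\eta$ and the implicit constant depend only on $L_0$ and $\mu$.
\end{theorem}

The number $\mu$ plays the same role as in \cite{PV}. The number $\sigma$ is different. In \cite{PV} it includes the distance from $f$ to a linear function, while here it vanishes for every deterministic $f$. When $\alpha=2$ the noise needs only two moments.

\begin{remark}[Computation]
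The estimator needs $O(\log^2m)$ steps. For convex $K$, each of them is a convex program. For non-convex $K$ one may relax $Q$, because the proof uses only that $Q$ is closed and convex, that $x\in Q\subset\bar u+\theta B_2$ whenever $\|\bar u-x\|_2\le\theta$, and a bound on $d((Q-x)/2\theta)$. For $s$-sparse signals, let $z_0$ be a best $s$-term approximation of $\bar u$ and take
\[
Q=\{z:\ \|z-\bar u\|_2\le\theta,\ \|z-z_0\|_1\le3\theta\sqrt s\}.
\]
Then $d((Q-x)/2\theta)\lesssim s\log(en/s)$ by \cite[Lemma 3.1]{PVLP}. The nuclear norm does the same for low rank. In both cases the running time is polynomial.
\end{remark}

Theorem~\ref{thm: main} is a consequence of a result that asks for no symmetry, independence or density. For $r>0$ and unit $w$, put
\begin{gather*}
F_r(s):=F(s+r)-F(s-r),\qquad V_r(s):=\sup_{|s'-s|<r}V(s'),\\
\Psi_w:=\exp\big(|\ip{a}{w}|^\alpha/L^\alpha\big).
\end{gather*}

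\begin{theorem}[General designs]\label{thm: general}
Let $\alpha\in\{1,2\}$, $L\ge2$, $\kappa\in(0,1]$, $\sigma\ge0$ and $\delta\in[0,1)$. Assume the following.
\begin{enumerate}[(A1)]
\item \emph{(Moments.)} For all unit $w$ and all $r>\delta$,
\[
\E\Psi_w\le2,\qquad \E F_r(X)\Psi_w\le Lr,\qquad \E V_r(X)\Psi_w\le L(\sigma^2+r).
\]
\item \emph{(Identifiability.)} We have $\Cov(y,X)\ge1/L$. Moreover, if $u$ is a unit vector with $\ip{u}{x}\ge\rho$ and if $\delta<h\le\kappa\dist(x,\R u)$, then
\[
\E|F(X)-\varphi(\ip{a}{u})|\ge\kappa\dist(x,\R u)
\]
for every function $\varphi$ that is constant on each interval $[jh,(j+1)h)$.
\end{enumerate}
Then, for a suitable $\eta=\eta(L,\kappa)$ and each $t>0$, the bound \eqref{eq: main} holds with high probability. Both $1/\eta$ and the implicit constant are bounded by polynomials in $L/\kappa$.
\end{theorem}

If $F$ is Lipschitz and $V\le\sigma^2$, then (A1) holds with $\delta=0$ for \emph{every} sub-Gaussian design. Condition (A2) says that a wrong direction cannot reproduce the regression function, whatever link is used with it. Some such condition is needed for $x$ to be determined by the data. The parameter $\delta$ allows it to fail at small scales, as it does for discrete designs.

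The bound \eqref{eq: main} is optimal over the class of links, but a particular link may allow a faster rate. With suitable weights in \eqref{eq: g}, this faster rate also survives the passage to an unknown design. It is governed by the modulus
\[
\omega(r):=\int_\R\big(F(s+r)-F(s)\big)^2\,ds .
\]

\begin{theorem}[The rate for an individual link]\label{thm: link}
Suppose that the design satisfies (D1) or (D2), and that $|f|\le1$. Let $\e>0$, and let $J=[\tau_-,\tau_+]$ satisfy
\[
\PP\{X<\tau_-\}\ge\e,\qquad\PP\{X>\tau_+\}\ge\e,\qquad F(\tau_+)-F(\tau_-)\ge\e.
\]
Assume that $F$ is $(1/\e)$-Lipschitz on each component of $\R\setminus J$. There is a data-driven choice of the weights with the following property. For each $t\in(0,1]$ such that
\begin{equation}\label{eq: link sample}
m\gtrsim\frac{d_t(K)}{\omega(t)}+\frac{t\log m}{\omega(t)^2},
\end{equation}
we have $\|\xhat-x\|_2\le8t$ with high probability. In particular, if $d_t(K)\le d$ for all $t$, then with high probability
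\begin{equation}\label{eq: link rate}
\omega(\|\xhat-x\|_2)\lesssim\frac dm+\Big(\frac{\log m}{m}\Big)^{2/3}.
\end{equation}
The estimator depends only on $K$, $J$, $L_0$ and $\e$, and the constants only on $L_0$ and $\e$.
\end{theorem}

These bounds are matched by lower bounds for a known link and a Gaussian design.

\begin{proposition}[Optimality]\label{prop: lower}
Let $a\sim N(0,I)$ and $2\le s\le n$. Suppose that $d:=s\log(en/s)$ exceeds a large absolute constant and that $m\ge d$. In each of the following models, for every estimator there is an $s$-sparse unit vector $x$ for which the stated bound holds with probability at least $1/2$.
\begin{enumerate}[(i)]
\item If $y=X+N(0,\sigma^2)$, then $\|\xhat-x\|_2\gtrsim\min(\sigma\sqrt{d/m},1)$.
\item If $y=\sign X$, then $\|\xhat-x\|_2\gtrsim d/m$.
\item If $y\in\{-1,1\}$ and $F$ is any non-constant link with $|F|\le1/2$, then $\omega(\|\xhat-x\|_2)\gtrsim\min(d/m,\omega(1))$.
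\end{enumerate}
\end{proposition}

The first term in \eqref{eq: link rate} dominates when $m\log^2m\le d^3$, and $\omega(r)/r$ is non-decreasing. In this range, therefore, Theorem~\ref{thm: link} gives the optimal error up to a constant factor, separately for each link in (iii) to which it applies.

\subsection{Key idea in the proof}

The Gaussian theory rests on the fact that $\Cov(y,a)$ is parallel to $x$. We replace this identity by an inequality that holds for every design. Let $U=\ip{a}{u}$ and $q=\E\Cov(y,a\mid U)$. Then
\[
\ip{q}{u}=0,\qquad \ip{q}{x}=\E\Cov(F(X),X\mid U)\ge0,
\]
because $F$ is monotone. So $q$ separates $x$ from the current guess, although it need not point at $x$. Identifiability makes the separation of order $\theta^2$ when $u$ is at distance $\theta$ from $x$.

The vector \eqref{eq: g} estimates $q$ without estimating the link or the conditional mean of $a$, so no non-parametric rate enters. Inside a bin, $F(X)$ varies by only $O(\theta)$ on average. As a result a step at radius $\theta$ needs about $d(\sigma^2/\theta^2+1/\theta)$ observations. These costs grow geometrically as $\theta$ decreases, so using a fresh batch at each step loses only a constant factor.

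\section{Related literature}

The Gaussian identity goes back to Brillinger \cite{Brillinger}, and Li and Duan \cite{LD} extended it to elliptical distributions. Its high-dimensional consequences were developed in \cite{PV,PVY,TAH}; see \cite{ABC} for recent uniform guarantees. Pananjady and Foster \cite{PF} showed that, for Gaussian designs and sufficiently regular monotone links, the error due to the non-linearity can be reduced when the noise is small.

Extensions of this approach to other designs pay in one of three ways. Some keep a structural assumption, such as elliptical symmetry \cite{GMW} or a known density \cite{YBL}. Some accept a bias that does not vanish as $m$ grows \cite{ALPV,GW,GK}. Others modify the observations by dithering \cite{DM}. Unlike the present paper, most of these works allow non-monotone links.

\subsection{Prior work addressing unknown designs}

For monotone links, the Isotron of Kalai and Sastry \cite{KS} needs no particular design, and the use of monotonicity to separate $x$ from a wrong guess is central to its analysis; see also \cite{ZWDD}. The result closest to ours is that of Dai, Song, Barber and Raskutti \cite{DSBR}. For $s$-sparse signals and Lipschitz monotone links, their algorithm has error $O(s^{1/2}\log(mn)\,m^{-1/3})$. They allow deterministic designs, and assume an identifiability condition which resembles (A2) but is stated in $\ell_2$ and involves only monotone $\varphi$. They verify it for Gaussian mixtures, and ask whether smoothness of the link would improve the exponent $1/3$ for their algorithm. Theorem~\ref{thm: main} gives the exponent $1/2$ for such mixtures by another algorithm, without even continuity of the link.

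In fixed dimension and under smoothness assumptions, the rate $m^{-1/2}$ is attained by score estimators \cite{BGH} and by rank estimators \cite{Han,CS}. The latter maximize a non-concave function; a smoothed high-dimensional version is studied in \cite{HJJW}. The vector \eqref{eq: g} can be viewed as a subsampled gradient of a smoothed form of the criterion in \cite{CS}. Removing a nuisance function by differencing is also a standard device for partially linear models \cite{Yatchew,HRZ}.

The use of shrinking bands and shrinking balls is borrowed from margin-based learning of halfspaces \cite{BL,Zhang,ZSA,DKTZ}. There one looks at a single band around the current hyperplane. Since we do not know where the link increases, we use all bands at once. The selection rule is Lepski's \cite{Lepski}, and Lemma~\ref{lem: multiplier} is a relative of Mendelson's multiplier inequality \cite{Mendelson}. To our knowledge, no efficient estimator was previously shown to attain the rate $\sqrt{d/m}$ for all $m\gtrsim d$ with an unknown monotone link under (D1) or (D2).

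\section{Specialization to 1-bit compressed sensing}

Let $y=\sign(\ip{a}{x}+z)$, where the noise $z$ is independent of $a$ and has an unknown distribution.

\begin{corollary}\label{cor: 1-bit}
Suppose that the design satisfies (D1), (D2) or (D3), that $K$ is the set of $s$-sparse vectors, and that $\E|z|\le\frac14\E|X|$. Then, with high probability,
\[
\|\xhat-x\|_2\lesssim\sqrt{\frac{\E|z|\cdot s\log(en/s)}{m}}+\frac{s\log(en/s)}{m}+\delta .
\]
Here $\delta$ is as in Theorem~\ref{thm: main} and the constant depends only on $L_0$.
\end{corollary}

The proof is in Section~\ref{sec: designs}. For $z=0$ and Gaussian designs, the rate $s/m$ is known up to logarithmic factors, even uniformly in $x$ \cite{MM,CY,CM}. For isotropic log-concave designs and a fixed $x$ it follows, again up to logarithmic factors, from \cite{Zhang}. The transition between the two terms was found in \cite{HM} for logistic regression with Gaussian design. These works use the form of the link. Corollary~\ref{cor: 1-bit} does not, and it has no superfluous logarithm.

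The term $\|x\|_\infty$ under (D3) is an extra error of the kind anticipated in \cite[Section 5]{PV}. It is of the right order, for the reason noted in \cite{ALPV}. Let $a$ be uniform on $\{-1,1\}^n$, let $s<n$ be odd, and let $x=s^{-1/2}(e_1+\dots+e_s)$. Since $|\ip{a}{x}|\ge s^{-1/2}$, the vectors $x$ and $x+\frac12\|x\|_\infty e_n$ produce the same signs.

\section{Proof of main results}

The letters $C,c$ denote positive constants. They may depend on the parameters in the hypotheses at hand, but not on $\eta$ unless we say so. We write $\e_i$ for independent random signs and $\nu$ for the Stieltjes measure of $F$.

\subsection{One step}\label{sec: step}

Fix $\theta\in(0,1)$ and a unit vector $u$ such that
\begin{equation}\label{eq: invariant}
\ip{u}{x}\ge\sqrt{1-\theta^2}\ge\rho,\qquad h=\eta\theta>\delta .
\end{equation}
Then $\|u-x\|_2\le\sqrt2\,\theta$, and
\begin{equation}\label{eq: center}
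\|\bar u-x\|_2^2=\theta^2-2\sqrt{1-\theta^2}\,\big(\ip{u}{x}-\sqrt{1-\theta^2}\big)\le\theta^2 .
\end{equation}
In particular $x\in Q$. We call $u$ \emph{far} if $\dist(x,\R u)\ge\theta/2$.

A \emph{generic pair} is drawn as follows. Draw $(a,y)$ from the model, and let $B$ be the bin that contains $U:=\ip{a}{u}$. Draw $(a',y')$ independently from the model conditioned on $\ip{a'}{u}\in B$. The two members are exchangeable. Write $X'=\ip{a'}{x}$, $\pi=\pi_B$, and
\[
b=a-a',\qquad D=|F(X)-F(X')|,\qquad \zeta=(y-F(X))-(y'-F(X')).
\]
Let $s_B$ denote the left endpoint of $B$.

\begin{proposition}[Contraction]\label{prop: step}
Assume \eqref{eq: invariant}. Let $A\ge1$ and $H\ge1/\theta$, and let the weights $\pi_B\ge0$ be deterministic. Suppose that for all unit $w$:
\begin{enumerate}[(a)]
\item $\E\pi D(1+|\ip{b}{w}|)\le A\theta$.
\item $\E\pi^2(D^2+\zeta^2)\exp(|\ip{b}{w}|^\alpha/A^\alpha)\le A\theta^2H$. If $\alpha=1$, also $\pi\le A\theta H$.
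\item If $u$ is far, there is an event $\EE$, determined by the pair, on which $|X-X'|\ge\theta/A$ and for which
\[
\E\pi D\one_\EE\ge\theta/A,\qquad \sum_B\pi_B\E[D\one_\EE\mid B]\le A/\eta .
\]
\end{enumerate}
Let $\eta\le\rho/(24A^4)$ and $\Delta:=\sqrt{d_{2\theta}(K)H/N}$. Then
\[
\ip{u^+}{x}\ge\sqrt{1-(1-\eta^2)\theta^2}
\]
with probability at least $1-C\Delta/\eta$, where $C$ is polynomial in $A$.
\end{proposition}

The structure of $K$ enters through the following lemma, which we prove in Section~\ref{sec: multiplier}.

\begin{lemma}[Multiplier bound]\label{lem: multiplier}
Let $(Y_i,b_i)$ be independent copies of $(Y,b)\in\R\times\R^n$. Suppose that $\E Y^2\exp(|\ip{b}{w}|^\alpha/A^\alpha)\le s^2$ for all unit $w$. If $\alpha=1$, suppose also that $|Y|\le\beta$; if $\alpha=2$, put $\beta=0$. Then for $0\in T\subset B_2$,
\[
\E\sup_{w\in T}\Big|\sum_{i=1}^N\e_iY_i\ip{b_i}{w}\Big|\le CA\big(s\sqrt{N\,d(T)}+\beta\,d(T)\big),
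\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop: step}]
We may assume that $\Delta\le\eta/(2A)$, since otherwise the claim is empty.

Take $N$ independent generic pairs, with bins $B_1,\dots,B_N$. Let $N_B$ be the number of these in the bin $B$, and let $\II$ consist of the first $\lfloor N_B/2\rfloor$ indices from each bin. The counts $N_B$ have the same law as in the algorithm. Given the counts, both constructions produce independent pairs with the same laws. So we may write $g=g_F+g_\zeta$, where
\[
g_F=\frac1N\sum_{i\in\II}\pi_i\big(F(X_i)-F(X_i')\big)b_i,\qquad g_\zeta=\frac1N\sum_{i\in\II}\pi_i\zeta_ib_i .
\]

Let $T=(Q-\bar u)/\theta\subset B_2$. We have
\[
T\subset\frac{x-\bar u}{\theta}+2\conv\big((2\theta)^{-1}(K-x)\cap B_2\big).
\]
Use a second moment bound for the first summand, and Lemma~\ref{lem: multiplier} for the second. When $\alpha=1$, recall that $D,|\zeta|\le4$. By (b), for both $Y=\pi D$ and $Y=\pi\zeta$,
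\begin{equation}\label{eq: rademacher}
\frac1N\E\sup_{w\in T}\Big|\sum_{i=1}^N\e_iY_i\ip{b_i}{w}\Big|\le C\theta(\Delta+\Delta^2)\le C\theta\Delta .
\end{equation}

We claim that each of the following events fails with probability at most $C\Delta/\eta$.

\smallskip\noindent
Event 1: for all $w\in T$,
\[
|\ip{g_\zeta}{w}|\le\eta\theta\qquad\text{and}\qquad\frac1N\sum_{i=1}^N\pi_iD_i|\ip{b_i}{w}|\le A\theta\|w\|_2+\eta\theta .
\]
Event 2:
\[
\frac1N\sum_{i=1}^N\pi_iD_i\le2A\theta\qquad\text{and, if $u$ is far,}\qquad S:=\sum_{i\in\II}\pi_iD_i\one_{\EE_i}\ge\frac{N\theta}{4A}.
\]

Given all the $a_i,a_i'$, the set $\II$ is fixed and the $\zeta_i$ are independent and centered. By Jensen's inequality, $\E\sup_T|\ip{g_\zeta}{w}|$ can only increase if we replace $\II$ by all indices. Symmetrization, \eqref{eq: rademacher} and Markov's inequality now give the first half of Event 1. The second half follows in the same way from (a), symmetrization, and the contraction principle \cite[Theorem 4.12]{LT}, which removes the absolute values at the cost of a factor $2$.

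The first half of Event 2 follows from (a), (b) and Chebyshev's inequality. For the second, put $e_B=\pi_B\E[D\one_\EE\mid B]$. By (c),
\[
\E[S\mid B_1,\dots,B_N]=\sum_B\lfloor N_B/2\rfloor e_B\ge\frac12\sum_{i=1}^Ne_{B_i}-\frac{A}{2\eta}.
\]
The first term on the right has mean at least $N\theta/(2A)$. The second is at most $N\theta/(8A)$, because $N\theta\ge N/H\ge\Delta^{-2}$. By (b), both $\sum_ie_{B_i}$ and $S-\E[S\mid B_1,\dots,B_N]$ have variance at most $NA\theta^2H$. Chebyshev's inequality bounds the failure probability by $CH/N\le C\Delta^2$. This proves the claim.

Suppose that both events hold. Event 1 gives
\[
\ip{g}{z-\bar u}\le A\theta\|z-\bar u\|_2+2\eta\theta^2 .
\]
Since $|\ip{b_i}{u}|\le h$, Event 2 gives $|\ip{g_F}{\bar u}|\le2A\eta\theta^2$. Hence
\[
\ip{g}{x-\bar u}\ge\ip{g_F}{x}-(2A+1)\eta\theta^2 .
\]
As $x\in Q$, the projection satisfies $\ip{\bar u+\eta g-z}{x-z}\le0$, that is,
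\begin{equation}\label{eq: projection}
\|z-x\|_2^2\le\|\bar u-x\|_2^2-\|z-\bar u\|_2^2+2\eta\ip{g}{z-x}.
\end{equation}
Insert the two bounds and maximize over $\|z-\bar u\|_2$ to obtain
\[
\|z-x\|_2^2\le\|\bar u-x\|_2^2+11A^2\eta^2\theta^2-2\eta\ip{g_F}{x}.
\]
By monotonicity of $F$,
\[
\ip{g_F}{x}=\frac1N\sum_{i\in\II}\pi_iD_i|X_i-X_i'|\ge0 .
\]
If $u$ is far, this is at least $\theta^2/(4A^2)$ by Event 2. If $u$ is not far, then $\ip{u}{x}-\sqrt{1-\theta^2}\ge3\theta^2/8$, and \eqref{eq: center} gives $\|\bar u-x\|_2^2\le(1-3\rho/4)\theta^2$. In both cases our bound on $\eta$ yields $\|z-x\|_2^2\le(1-\eta^2)\theta^2$.

Finally, if $\|z-x\|_2\le r<1$, then $z\ne0$ and
\begin{equation}\label{eq: normalize}
\ip{z}{x}\ge\tfrac12\big(\|z\|_2^2+1-r^2\big)\ge\|z\|_2\sqrt{1-r^2}.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: general}}\label{sec: general proof}

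We first check the hypotheses of Proposition~\ref{prop: step} for unit weights.

\begin{lemma}\label{lem: pair}
Assume (A1), \eqref{eq: invariant} and $\eta\le r:=\kappa/(8L)$. There are $A,R\ge1$, polynomial in $L/\kappa$, with the following properties. Conditions (a) and (b) hold with $\pi\equiv1$ and $H=\sigma^2/\theta^2+1/\theta$. If $\E D\ge\kappa\theta/2$, then the event
\[
\EE=\big\{|X|\le R,\ \ |X-s_B|\le R\theta,\ \ |X'-s_B|\le R\theta,\ \ |X-X'|>r\theta\big\}
\]
has the properties required in (c).
\end{lemma}

\begin{proof}
Let $p$ be a unit vector with $x-u=\|x-u\|_2\,p$. Put
\[
M=1+\max\big(|X|,|\ip{a}{p}|,|\ip{a}{w}|\big),
\]
define $M'$ in the same way from $a'$, and let $\bar M=\max(M,M')$. Since $|X-U|\le\sqrt2\,\theta(M-1)$ and $h\le\theta$, we have $|X-X'|<3\theta\bar M$. Thus on $\{M\ge M'\}$,
\begin{equation}\label{eq: one member}
D\le F_{3\theta M}(X),\qquad \E[\zeta^2\mid a,a']\le2V_{3\theta M}(X).
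\end{equation}
These bounds involve only the first member of the pair. Moreover, on $\{j\le M<j+1\}$ we have $\Psi_x+\Psi_p+\Psi_w\ge\exp((j-1)^\alpha/L^\alpha)$. Put $W=\exp(\bar M^\alpha/2L^\alpha)$. By exchangeability and (A1),
\begin{equation}\label{eq: peeling}
\E DW\le2\sum_{j\ge1}\exp\Big(\frac{(j+1)^\alpha}{2L^\alpha}-\frac{(j-1)^\alpha}{L^\alpha}\Big)\cdot9L\theta(j+1)\le C\theta .
\end{equation}
In the same way $\E\zeta^2W\le C(\sigma^2+\theta)$. Since $|\ip{b}{w}|\le2\bar M$ and $D\le5\bar M$, conditions (a) and (b) follow.

Now take $w=x$. If $\bar M\le R/2$, the first three conditions in $\EE$ hold. By \eqref{eq: peeling}, $\E D\one_{\{\bar M>R/2\}}\le C\theta/R$, which is at most $\kappa\theta/8$ for a suitable $R$. Since $r\theta\ge h>\delta$, (A1) gives
\[
\E D\one_{\{|X-X'|\le r\theta\}}\le\E F_{r\theta}(X)\le\kappa\theta/8 .
\]
Hence $\E D\one_\EE\ge\kappa\theta/4$. On $\EE$ we have $D\le F_{R\theta}(s_B)$ and $|s_B|\le2R$. The intervals $[s_B-R\theta,s_B+R\theta]$ split into $\lceil2R/\eta\rceil$ families of non-overlapping intervals. Therefore
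\[
\sum_B\E[D\one_\EE\mid B]\le\lceil2R/\eta\rceil\big(F(3R)-F(-3R)\big)\le C/\eta . \qedhere
\]
\end{proof}

If $u$ is far, then $\delta<h\le\kappa\dist(x,\R u)$. By Jensen's inequality and (A2),
\begin{equation}\label{eq: jensen}
\E D\ge\E\big|F(X)-\E[F(X')\mid B]\big|\ge\kappa\theta/2 .
\end{equation}
So Proposition~\ref{prop: step} applies with $\eta=\min(r,\rho/(24A^4))$. For the rest of this subsection $\eta$ has this value and is absorbed in the constants.

\smallskip
\emph{The initial step.} Here $g$ is an average over $N_0/2$ independent pairs of independent observations, and $\E g=q:=\Cov(y,a)$. By (A2), $\ip{q}{x}\ge1/L$. By (A1), $\E\ip{a}{w}^2\le2L^2$ for unit $w$, and so \eqref{eq: link} gives $\|q\|_2\le\sqrt2L(\sqrt2L+2)\le4L^2$. By independence and (A1) with $r=1$,
\[
\E(y-y')^2\exp\big(|\ip{a-a'}{w}|^\alpha/(4L)^\alpha\big)\le C(\sigma^2+1).
\]
Symmetrization, Lemma~\ref{lem: multiplier} and Markov's inequality show that $|\ip{g-q}{z'-x}|\le1/(4L)$ for all $z'\in Q$, except with probability $C\sqrt{d_2(K)(\sigma^2+1)/N_0}$. Then \eqref{eq: projection}, with step size $\eta_0=1/(16L^5)$, gives
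\[
\|z-x\|_2^2\le1-\|z\|_2^2+8\eta_0L^2\|z\|_2-\frac{3\eta_0}{2L}\le1-\frac{\eta_0}{2L}\le1-\rho^2 .
\]
By \eqref{eq: normalize}, the output satisfies $\ip{u}{x}\ge\rho=\sqrt{1-\theta_1^2}$.

\smallskip
\emph{A run.} Let $2\delta/\eta\le t\le1$ and $m_t:=d_t(K)(\sigma^2/t^2+1/t)$. Assume that $m\ge Cm_t$. Every step has $\theta_k>t/2$, so $h>\delta$. Since $\sum_k\theta_k^{-1/2}\le Ct^{-1/2}$, we have
\[
N_k\ge cm\sqrt{t/\theta_k},\qquad d_{2\theta_k}(K)\big(\sigma^2/\theta_k^2+1/\theta_k\big)\le2(t/\theta_k)\,m_t .
\]
Condition on the earlier batches. If \eqref{eq: invariant} holds at the start of step $k$, the step fails with probability at most $C(t/\theta_k)^{1/4}\sqrt{m_t/m}$. These bounds form a geometric series. If no step fails, the final error is at most $\sqrt2\cdot t/2\le t$. Thus the run has error at most $t$, except with probability $C\sqrt{m_t/m}$.

\smallskip
\emph{Selection.} Given $t>0$, let
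\[
t'=C_1\big(\sigma\sqrt{d_t(K)/m}+d_t(K)/m+\delta\big)+t
\]
with $C_1$ large. If $t'>1$ there is nothing to prove. Otherwise choose $j$ with $t'\le2^{-j}<2t'$, and note that $j\le\log_2m$. For $i\le j$ we have $m_{2^{-i}}\le2^{i-j}m_{t'}\le2^{i-j+1}m/C_1$. By the union bound, with high probability $\|\xhat_i-x\|_2\le2^{-i}$ for all $i\le j$. The selected index is then at least $j$, and
\[
\|\xhat-x\|_2\le2^{-j}+3\sum_{i>j}2^{-i}\le8t' .
\]
This proves Theorem~\ref{thm: general}. \qed

\subsection{Proof of Lemma~\ref{lem: multiplier}}\label{sec: multiplier}

By scaling, let $A=1$. Put $S=\sum_i\e_iY_ib_i$.

Let $\alpha=1$. For integers $p\ge2$ we have $\E|Y\ip{b}{w}|^p\le p!\,\beta^{p-2}s^2\|w\|_2^p$. By Bernstein's inequality,
\[
\PP\{|\ip{S}{w}|>r\}\le2\exp\Big(-c\min\Big(\frac{r^2}{Ns^2\|w\|_2^2},\frac{r}{\beta\|w\|_2}\Big)\Big).
\]
For such increments, generic chaining \cite[Theorem 2.2.23]{Talagrand} bounds the expected supremum over any set $T'\ni0$ by $C(s\sqrt N\gamma_2(T')+\beta\gamma_1(T'))$. The supremum over $\conv T'$ is the same, and the claim follows.

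Let $\alpha=2$. For real $p,q$,
\[
\cosh(pq)\le1+\tfrac12p^2q^2e^{(p^2+q^2)/2}\le e^{p^2/2}\big(1+p^2e^{q^2}\big).
\]
Take $p=Y_i\|w\|_2$ and $q=\ip{b_i}{w}/\|w\|_2$. By independence,
\begin{equation}\label{eq: compensated}
\E\exp\Big(\ip{S}{w}-\tfrac12\|w\|_2^2\sum_iY_i^2\Big)\le\exp\big(Ns^2\|w\|_2^2\big).
\end{equation}
Let $E_k$ be the event that $k$ is the least non-negative integer with $\sum_iY_i^2\le4^kNs^2$. By Markov's inequality, $p_k:=\PP(E_k)\le4^{1-k}$. By \eqref{eq: compensated},
\[
\E\big[e^{\ip{S}{w}}\mid E_k\big]\le p_k^{-1}\exp\big(2\cdot4^kNs^2\|w\|_2^2\big)\qquad\text{for all } w\in\R^n .
\]
So, conditionally on $E_k$, the vector $S$ is $L_k$-sub-Gaussian with $L_k=C2^ks\sqrt{N\log(e/p_k)}$. Talagrand's comparison theorem \cite[Section 8.6]{HDP} states that an $L_k$-sub-Gaussian vector satisfies $\E\sup_{w\in T}|\ip{S}{w}|\le CL_kw(T)$ when $0\in T$. Since $\sum_kp_kL_k\le Cs\sqrt N$, the lemma follows. \qed

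\subsection{Proof of Theorem~\ref{thm: main}}\label{sec: designs}

We reduce (A1) and (A2) to two properties of the design alone. Given $\e\in(0,1/4)$, let $J=[\tau_-,\tau_+]$ be the interval between the $\e$ and $1-\e$ quantiles of $X$ under (D1) and (D2). Under (D3), let $J=[-\e^{-1/2},\e^{-1/2}]$.

\begin{lemma}[Slabs]\label{lem: slab}
There is $L_1=L_1(L_0)$ such that $\Phi_w:=\exp(|\ip{a}{w}|^\alpha/L_1^\alpha)$ satisfies
\[
\E\Phi_w\le2,\qquad\E\one_{\{X\in I\}}\Phi_w\le L_1|I|
\]
for all unit $w$ and all intervals $I$. Under (D3) we require $|I|\ge\|x\|_\infty$.
\end{lemma}

\begin{lemma}[Thresholds]\label{lem: threshold}
For $\rho>0$ there is $\kappa_0=\kappa_0(L_0,\e,\rho)\in(0,1)$ such that the following holds. Let $u$ be a unit vector with $\ip{u}{x}\ge\rho$, and put $U=\ip{a}{u}$ and $\vartheta=\dist(x,\R u)$. Then for all $\tau\in J$,
\[
\PP\{X>\tau,\ U\notin E\}+\PP\{X<\tau,\ U\in E\}\ge\kappa_0\vartheta .
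\]
Under (D1) and (D2), $E$ may be any Borel set. Under (D3), $E$ may be any union of bins of length $h$, where $\|x\|_\infty/\kappa_0\le h\le\kappa_0\vartheta$.
\end{lemma}

Let us deduce the theorem before proving the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm: main} and Corollary~\ref{cor: 1-bit}]
For $L\ge2L_1$,
\[
\Psi_w\le\Phi_w^{1/2}\le\tfrac12(\Phi_w+\Phi_x)\Phi_x^{-1/2}.
\]
Let $r<1$, with $r\ge\|x\|_\infty$ under (D3). We have $F_r(X)\le\nu[X-r,X+r]$, and $\nu$ gives mass at most $3$ to each unit interval. By Lemma~\ref{lem: slab},
\[
\E F_r(X)\Psi_w\le2L_1r\int\exp\big(-(|\tau|-1)_+^\alpha/2L_1^\alpha\big)\,d\nu(\tau)\le Cr .
\]
For $r\ge1$ we have $F_r\le4r$. Also $V_r\le\sigma^2$. Thus (A1) holds with some $L=L(L_0,\mu)\ge1/\mu$. This fixes $\rho$.

Compare $F(X)$ with the value of $F$ at the point of $J$ nearest to $X$. They differ only if $X\notin J$, which has probability at most $2\e$. Since $J$ contains a median of $X$, they differ by at most $|X|+C$. Hence
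\[
\mu\le\Cov(F(X),X)\le C\big(F(\tau_+)-F(\tau_-)\big)+C\sqrt\e .
\]
Fix $\e$ so small that $F(\tau_+)-F(\tau_-)\ge c\mu$. Now write
\[
|F(X)-\varphi(U)|=\int\big|\one_{\{F(X)>\ell\}}-\one_{\{\varphi(U)>\ell\}}\big|\,d\ell .
\]
For $F(\tau_-)<\ell<F(\tau_+)$, the set $\{F>\ell\}$ is a half-line with endpoint in $J$. By Lemma~\ref{lem: threshold}, $\E|F(X)-\varphi(U)|\ge c\mu\kappa_0\vartheta$. So (A2) holds with $\kappa=\kappa_0\min(c\mu,1)$, and with $\delta=0$ or $\delta=\|x\|_\infty/\kappa_0$ according to the design. If $\delta\ge1$ the conclusion is trivial. Otherwise apply Theorem~\ref{thm: general}.

In Corollary~\ref{cor: 1-bit}, $y=\sign X$ unless $|X|\le|z|$. Thus $\Cov(y,X)\ge\E|X|-2\E|z|\ge c$, and $V_r(s)\le4\PP\{|z|\ge|s|-r\}$. Lemma~\ref{lem: slab} gives $\E V_r(X)\Psi_w\le8L_1(\E|z|+r)$. So (A1) holds with $\sigma^2=\E|z|$.
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{lem: slab} and~\ref{lem: threshold} under (D1) and (D2)]
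Let $Z$ be the orthogonal projection of $a$ onto a plane containing $x$, and let $p$ be its density. We claim that
\begin{equation}\label{eq: envelope}
p(z)\le C\exp(-c\|z\|_2^\alpha),
\end{equation}
and that for each $\tau\in J$, with $c_\e=c_\e(L_0,\e)>0$,
\begin{equation}\label{eq: disc}
p\ge c_\e\text{ on some disc of radius $c_\e$ centered on the line }\ip{z}{x}=\tau .
\end{equation}

Under (D2), $p$ is the convolution of a Gaussian density with a sub-Gaussian law. This gives \eqref{eq: envelope}, and a lower bound for $p$ on every bounded set, hence \eqref{eq: disc}.

Under (D1), $p$ is log-concave, $\|Z\|_2$ has an exponential tail, and $p\ge c$ on a disc $r_0B_2$ \cite[Section 5]{LV}. By log-concavity, $p\ge\sqrt{c\,p(z)}$ on $\frac12(z+r_0B_2)$. Comparing the mass of this disc with the tail of $\|Z\|_2$ gives \eqref{eq: envelope} for either value of $\alpha$. By \eqref{eq: envelope}, for a small $p_0=p_0(L_0,\e)$ the convex set $\{p\ge p_0\}\supset r_0B_2$ has probability greater than $1-\e/2$. Suppose that $\tau\ge0$, the other case being symmetric. Since $X$ has a bounded density, $\PP\{X>\tau+c\e\}\ge\e/2$. So $\{p\ge p_0\}$ contains a point $z$ with $z_1:=\ip{z}{x}>\tau+c\e$. It then contains the disc with center $(\tau/z_1)z$ and radius $r_0(1-\tau/z_1)$. As $\tau\le C/\sqrt\e$, this proves \eqref{eq: disc}.

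Lemma~\ref{lem: slab} follows by integrating \eqref{eq: envelope} in a plane containing $x$ and $w$. For Lemma~\ref{lem: threshold}, use the plane of $x$ and $u$. Reflect the disc in \eqref{eq: disc} across its diameter parallel to $u$. This preserves $U$. The points with $X>\tau$ whose images have $X<\tau$ form a sector of angle $2\arcsin\vartheta$. Whatever $E$ is, each such point or its image belongs to one of the two events in the lemma. So the sum of their probabilities is at least $c_\e^3\vartheta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: slab} under (D3)]
For $v\in\R^n$, tilt the law of $a$ by the factor $e^{\ip{a}{v}}$, whose mean is at most $e^{C\|v\|_2^2}$. The coordinates remain independent. Those with $|v_j|\le1$ have variance at least $c$ and third absolute moment at most $C$. The sum of $x_j^2$ over the other coordinates is at most $\|v\|_2^2\|x\|_\infty^2$.

If this quantity is at most $1/2$, condition on those other coordinates and apply the Berry--Esseen theorem. The tilted probability of $\{X\in I\}$ is then at most $C(|I|+\|x\|_\infty)$. Otherwise that probability is at most $1\le2\|v\|_2^2\|x\|_\infty$. In both cases
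\[
\E\one_{\{X\in I\}}e^{\ip{a}{v}}\le C|I|e^{C\|v\|_2^2}.
\]
Take $v=\sqrt2\,Gw/L_1$ with $G\sim N(0,1)$, and integrate over $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: threshold} under (D3)]
Write $u=\beta x+\vartheta w$, where $\beta\ge\rho$ and $w\perp x$ is a unit vector. Put $W=\ip{a}{w}$. This variable is centered, with unit variance and bounded fourth moment. So there is $c_1\in(0,1)$ such that $\PP\{2c_1\le\pm W\le1/c_1\}\ge c_1$ for both signs. We claim that there is $c_0>0$ such that, whenever $\|x\|_\infty/c_0\le h\le c_0$,
\begin{equation}\label{eq: local}
\PP\{U\in I,\ \pm W>c_1\}\ge c_0h
\end{equation}
for both signs and all intervals $I\subset J+[-1,1]$ of length $h$.

The claim implies the lemma. If $h\le c_1\vartheta/2$, at least $c_1\vartheta/h$ bins lie in $[\beta\tau-c_1\vartheta,\beta\tau+c_1\vartheta]$. When $U$ is in such a bin, $W>c_1$ forces $X<\tau$ and $W<-c_1$ forces $X>\tau$. So each of these bins contributes at least $c_0h$, whether or not it lies in $E$.

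Suppose that the claim fails, say for the plus sign. Then there is a sequence of instances with $h\to0$ and $\|x\|_\infty=o(h)$ along which the probability in \eqref{eq: local} is $o(h)$. Let $s$ be the midpoint of $I$. Passing to a subsequence, we may assume that $(\beta,\vartheta,s)\to(\beta_*,\vartheta_*,s_*)$ and that $W$ converges in law to some $W_*$.

Then $(X,W)$ converges in law to $(G,W_*)$, where $G\sim N(0,1)$ is independent of $W_*$. Indeed, there are at most $1/\|x\|_\infty$ coordinates with $w_j^2>\|x\|_\infty$, and their contribution to $X$ has variance at most $\|x\|_\infty\to0$. The contributions of the remaining coordinates to $X$ and $W$ are asymptotically jointly normal by Lyapunov's theorem. Their covariance tends to $0$ because $w\perp x$.

Choose a smooth compactly supported $\chi$ with $\one_{[2c_1,1/c_1]}\le\chi\le\one_{(c_1,\infty)}$. Let $\psi(r)=(1-4r^2)(\sin(kr)/kr)^4$, with $k$ fixed and so large that $\int\psi>0$. Then $\psi\le\one_{(-1/2,1/2)}$, and $\widehat\psi$ is continuous and supported in $[-4k,4k]$. With $\phi(p,q)=\E e^{i(pU+qW)}$, Fourier inversion gives
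\begin{equation}\label{eq: fourier}
\frac1h\PP\{U\in I,\ W>c_1\}\ge\frac1{4\pi^2}\iint\widehat\psi(hp)\,\widehat\chi(q)\,e^{-ips}\phi(p,q)\,dp\,dq .
\end{equation}

We need an integrable bound for the integrand. Let $S_0=\{j:|u_j|\le2|x_j|/\rho\}$. The coordinates outside $S_0$ contribute at most $\rho/2$ to $\ip{u}{x}$, so $\sum_{S_0}u_j^2\ge\rho^2/4$. Choose $c_2$ such that $|\E e^{ira_j}|\le e^{-r^2/4}$ for $|r|\le2c_2$. Suppose that $|p|\le4k/h$ and $|q|\le\rho|p|/8$. Then $|pu_j|=o(1)$ on $S_0$. At most $q^2/c_2^2=o(\|x\|_\infty^{-2})$ coordinates have $|qw_j|>c_2$. Removing them from $S_0$ leaves a set $S_1$ with $\sum_{S_1}u_j^2\ge\rho^2/16$, far enough along the sequence. Hence
\[
|\phi(p,q)|\le\exp\Big(-\frac14\sum_{j\in S_1}(pu_j+qw_j)^2\Big)\le e^{-\rho^2p^2/256}.
\]
So the integrand is bounded by $C|\widehat\chi(q)|\big(e^{-\rho^2p^2/256}+\one_{\{|p|\le8|q|/\rho\}}\big)$, which is integrable.

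By dominated convergence, the right side of \eqref{eq: fourier} tends to
\[
\Big(\int\psi\Big)\,\E\chi(W_*)\,\gamma(s_*-\vartheta_*W_*),
\]
where $\gamma$ is the $N(0,\beta_*^2)$ density. This is positive, since $\E\chi(W_*)\ge c_1$. We have reached a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: link}}

We may assume that $\e<1/4$. Since $X$ has a bounded density, the assumptions on $J$ give $\Cov(y,X)\ge c$. So (A1) and (A2) hold with $\sigma=1$ and $\delta=0$.

\smallskip
\emph{The modulus.} We have $\omega(r)=\iint(r-|\tau-\tau'|)_+\,d\nu\,d\nu$. Thus $\omega(r)/r$ is non-decreasing and at most $4$. By the triangle inequality, $\omega(kr)\le k^2\omega(r)$ for integers $k\ge1$. It follows that
\begin{equation}\label{eq: energy upper}
(\nu\times\nu)\{|\tau-\tau'|\le k\theta\}\le\frac{\omega(2k\theta)}{k\theta}\le\frac{4k\,\omega(\theta)}{\theta}.
\end{equation}
Let $\omega_0$ and $\omega_1$ be the moduli of the restrictions of $\nu$ to $J$ and to its complement. For $\theta\le1$, the Cauchy--Schwarz inequality gives $\omega_0(\theta)\ge c\theta^2$, and the Lipschitz condition gives $\omega_1(\theta)\le C\theta^2$. Hence $c\theta^2\le\omega(\theta)\le C\omega_0(\theta)$, and
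\begin{equation}\label{eq: energy lower}
\int_J\nu[\tau-\theta,\tau+\theta]\,d\nu(\tau)\ge c\,\omega(\theta)/\theta .
\end{equation}

\emph{The weights.} Let $\Lambda$ be a large constant, and then let $\theta_*$ be a small one. Steps with $\theta>\theta_*$ use unit weights. For $\theta\le\theta_*$, split the batch into two halves of size $N$. The first half determines the weights and the second is used in \eqref{eq: g}.

Let $G(s)$ be the conditional mean of $y$ given that $U$ is in the bin containing $s$. Let $\widehat G(s)$ be its empirical version from the first half, and let $e_N=C\sqrt{\log m/(Nh)}$. If $\dist(s_B,J)\le\Lambda\theta$, put
\[
\lambda_B=\big(\widehat G(s_B+2\Lambda\theta)-\widehat G(s_B-2\Lambda\theta)-2e_N\big)_+ .
\]
Otherwise put $\lambda_B=0$. The weights are
\[
\pi_B=\theta\lambda_B/\Omega,\qquad\Omega=h\sum_B\lambda_B^2 .
\]

Assume \eqref{eq: invariant}. We will show that if
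\begin{equation}\label{eq: N weights}
N\ge C\eta^{-1}\theta\log m/\omega(\theta)^2,
\end{equation}
then, except with probability $C/(hm)$, these weights satisfy (a)--(c) with $H=4/\omega(\theta)$ and a constant $A$ that does not depend on $\eta$.

Since $X$ has a bounded density and $\E(X-U)^2\le C\theta^2$, a fixed neighborhood of $J$ lies between the $\e/2$ and $1-\e/2$ quantiles of $U$ once $\theta_*$ is small. We choose $\theta_*$ so that all bins used above lie in this neighborhood. By \eqref{eq: disc}, applied to $u$ in place of $x$, each of them has probability at least $ch$. There are at most $C/h$ of them, and \eqref{eq: N weights} implies $Nh\ge C\log m$. By the Chernoff and Hoeffding inequalities, $|\widehat G-G|\le e_N$ on all of them, except with probability $C/(hm)$. We condition on a first half for which this holds.

\smallskip
\emph{Size of the weights.} Let $s$ lie in one of these bins. Conditionally on that bin, \eqref{eq: envelope} shows that $|X-s|\ge r\theta$ with probability at most $Ce^{-2c_1r}$, for a constant $c_1>0$. Put
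\[
\Theta(s)=\int e^{-c_1|\tau-s|/\theta}\,d\nu(\tau),\qquad s_\pm=s_B\pm2\Lambda\theta .
\]
We have
\[
G(s_+)-G(s_-)=\int\big(\PP_+\{X>\tau\}-\PP_-\{X>\tau\}\big)\,d\nu(\tau),
\]
where $\PP_\pm$ denotes conditioning on the bin containing $s_\pm$. Let $\tau=s_B+r\theta$ with $r\ge0$. The second probability is at most $Ce^{-2c_1(r+2\Lambda)}$. The first is at most $Ce^{-2c_1(r-2\Lambda)}$, and it is at least $1/2$ if $r\le\Lambda$. For $\tau<s_B$ we argue in the same way with the complementary events. Thus
\begin{equation}\label{eq: increments}
\tfrac12\nu[s_B-\Lambda\theta,s_B+\Lambda\theta]-Ce^{-c_1\Lambda}\Theta(s_B)-4e_N\le\lambda_B\le C_\Lambda\Theta(s_B)
\end{equation}
whenever $\dist(s_B,J)\le\Lambda\theta$. Here $C$ does not depend on $\Lambda$.

By \eqref{eq: energy upper}, $\int\Theta\,d\nu\le C\omega(\theta)/\theta$ and $\int\Theta(s)^2\,ds\le C\omega(\theta)$. Also $\Theta(s)\le e^{c_1|s-s'|/\theta}\Theta(s')$. Hence $h\sum_B\Theta(s_B)^2\le C\omega(\theta)$.

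For $\tau\in J$, the noiseless link $\one_{(\tau,\infty)}$ satisfies (A1). If $u$ is far, it also satisfies \eqref{eq: jensen} with $\kappa=\kappa_0$, by Lemma~\ref{lem: threshold}. Let $R$ and $\EE$ be given by Lemma~\ref{lem: pair} for these links; they do not depend on $\tau$. Put $\lambda_*(\tau)=\min\{\lambda_B:|s_B-\tau|\le R\theta\}$. For $\Lambda\ge R+1$, \eqref{eq: energy lower} and \eqref{eq: increments} give
\begin{equation}\label{eq: lambda star}
\int_J\lambda_*\,d\nu\ge\big(c-Ce^{-c_1\Lambda}\big)\frac{\omega(\theta)}{\theta}-8e_N\ge\frac c2\cdot\frac{\omega(\theta)}{\theta}.
\end{equation}
In the last step we fixed $\Lambda$ large and used \eqref{eq: N weights}. Each $\tau$ is within $\theta$ of at least $\theta/h$ of the points $s_B$. So by \eqref{eq: lambda star} and the Cauchy--Schwarz inequality,
\[
c\,\omega(\theta)\le h\sum_B\lambda_B\,\nu[s_B-\theta,s_B+\theta]\le C\sqrt{\Omega\,\omega(\theta)} .
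\]
Together with the upper bound in \eqref{eq: increments}, this shows that $c\,\omega(\theta)\le\Omega\le C\omega(\theta)$.

\smallskip
\emph{Conditions (a)--(c).} Apply Lemma~\ref{lem: slab} to $u$ in place of $x$. For $A\ge2L_1$, convexity and exchangeability give
\[
\E\pi^2\exp\big(|\ip{b}{w}|^\alpha/A^\alpha\big)\le L_1h\sum_B\pi_B^2=L_1\theta^2/\Omega\le C\theta^2/\omega(\theta).
\]
Since $D$, $\zeta$ and $\lambda_B$ are bounded, (b) follows.

Lemma~\ref{lem: slab} also gives $\E F_r(X)^2\Psi_w\le L_1\omega(2r)$. Using \eqref{eq: one member} and summing over $j$ as in \eqref{eq: peeling}, we get $\E D^2\le C\omega(\theta)$. Now (a) follows from the Cauchy--Schwarz inequality.

For (c), note that almost surely $D$ is the $\nu$-measure of the interval between $X$ and $X'$. Let $u$ be far and $\tau\in J$. By Lemma~\ref{lem: pair}, the probability that $\EE$ holds and $\tau$ lies in this interval is at least $c\theta$. On that event $|s_B-\tau|\le R\theta$. By \eqref{eq: lambda star},
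\[
\E\pi D\one_\EE\ge\frac{\theta}{\Omega}\cdot c\theta\int_J\lambda_*\,d\nu\ge c\theta .
\]
Every bin of non-zero weight has probability at least $ch$, so $\sum_B\pi_B\E[D\mid B]\le\E\pi D/(ch)\le C/\eta$. This proves (c).

\smallskip
\emph{Conclusion.} Fix $\eta$ small enough for Lemma~\ref{lem: pair} and Proposition~\ref{prop: step}. The steps with $\theta>\theta_*$ also have $H\le C/\omega(\theta)$. For $\theta>t/2$,
\[
\frac1{\omega(\theta)}\le\frac{Ct}{\theta}\cdot\frac1{\omega(t)},\qquad\frac{\theta}{\omega(\theta)^2}\le\frac{Ct}{\theta}\cdot\frac{t}{\omega(t)^2}.
\]
So \eqref{eq: link sample} implies \eqref{eq: N weights} at every step of every run with target at least $t$. The probabilities $C/(hm)$ sum to at most $C/(tm)$, which is small because $\omega(t)\le4t$. The last two parts of Section~\ref{sec: general proof} now apply with $m_t=d_t(K)/\omega(t)$ and $t'=t$. They give $\|\xhat-x\|_2\le8t$.

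To obtain \eqref{eq: link rate}, choose $t\le1$ so that $\omega(t)$ is a large multiple of its right side. If there is no such $t$, the bound is trivial. Since $t\le C\sqrt{\omega(t)}$, condition \eqref{eq: link sample} holds, and $\omega(8t)\le64\,\omega(t)$. \qed

\subsection{Proof of Proposition~\ref{prop: lower}}

By the Gilbert--Varshamov bound, there are $e^{cd}$ unit vectors $v_j\perp e_1$ that are $(s-1)$-sparse and $c$-separated. For $\theta\le1/2$, put $x_j=\sqrt{1-\theta^2}\,e_1+\theta v_j$, and let $j$ be uniformly random. Suppose that one observation has mutual information at most $cd/m$ with $j$. Then, by Fano's inequality, every estimator has error at least $c\theta$ with probability at least $1/2$.

In (i), the information is at most $2\theta^2/\sigma^2$. For the other two models, put $X_0=\sqrt{1-\theta^2}\ip{a}{e_1}$. Then $X=X_0+\theta G$, where $G\sim N(0,1)$ is independent of $X_0$. In (ii), the information is at most the conditional entropy of $y$ given $X_0$, which is at most $C\theta$. In (iii), compare the law of $y$ with the law on $\{-1,1\}$ that has mean $F(X_0)$. The information is at most
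\[
C\E\big(F(X)-F(X_0)\big)^2\le C\E\omega(\theta|G|)\le C\omega(\theta).
\]
In each case take the largest admissible $\theta$. \qed

\section{Discussion}

For monotone links, the error rate of the Gaussian theory does not depend on the design being Gaussian. Under moment assumptions, it is attained efficiently as soon as the direction of the signal is identifiable in the sense of (A2). The Gaussian assumption is needed by the Lasso, but it is not needed for optimal recovery.

In three respects our results ask for more than \cite{PV}. The constants depend on the condition number of the covariance matrix, and they are not sharp in $\mu$. The estimator has two tuning constants. Most importantly, the link must be monotone. Without monotonicity, the conditional covariances from different bins can cancel. We do not know whether $\Cov(y,X)\ge\mu$ alone allows efficient recovery from $O(d)$ observations under every well-conditioned log-concave design.

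Our guarantees concern a fixed signal, and the proofs rely on fresh observations at each step. It would be interesting to have a version that holds for all $x\in K$ simultaneously. Finally, when $m$ is much larger than $d^3$, the weights in Theorem~\ref{thm: link} may be too expensive to learn. In that range the best rate for an individual link under an unknown design remains open.

\end{document}
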